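\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BX}{\mathbb X}
\newcommand{\BY}{\mathbb Y}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Ob}{\breve{\mathcal O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

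\begin{document}

\title[The minuscule AFL and factorizations of polynomials]
{The minuscule Arithmetic Fundamental Lemma and factorizations of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rapoport, Terstiege and Zhang on the
arithmetic fundamental lemma in the minuscule case, valid for every odd
residue characteristic. The intersection is identified with the scheme of
factorizations $P=(T-t)QQ^*$ of a polynomial $P$ over a finite field. Its local
rings are read off from a product formula for $Q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin by recalling the arithmetic fundamental lemma (AFL) of W.~Zhang
\cite{Z1}. We then state the theorem of Rapoport, Terstiege and Zhang
\cite{RTZ} in the form proved here, and compare our argument with the earlier
ones.

Fix an odd prime $p$, a finite extension $F/\BQ_p$ with uniformizer $\pi$ and
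residue field $\BF_q$, and an unramified quadratic extension $E/F$ with residue
field $k'$ and conjugation $a\mapsto\bar a$. Let $n\geq2$, let $u$ be the last
standard basis vector of $E^n$, and embed $GL_{n-1}$ in $GL_n$ as the upper
left block. An element of $GL_n(E)$ is \emph{regular semi-simple} if $u$ is a
cyclic vector for it and for its transpose. Two such elements \emph{match} if
they are conjugate under $GL_{n-1}(E)$.

The analytic side of the AFL is attached to a regular semi-simple element
$\gamma$ of $S_n(F)=\{\gamma\in GL_n(E)\mid\gamma\bar\gamma=1\}$. Give
$GL_{n-1}(\CO_F)$ volume one, and put
\[
O(\gamma,s)=\int_{GL_{n-1}(F)}1_{S_n(\CO_F)}(h^{-1}\gamma h)\,
(-1)^{\val\det h}\,|\det h|^s\,dh .
\]
Put also $\ell(\gamma)=\val\det(u,\gamma u,\dots,\gamma^{n-1}u)$ and
$\omega(\gamma)=(-1)^{\ell(\gamma)}$.

For the geometric side, let $C$ be $E^n$ with the hermitian form $J_1\oplus1$,
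where $\det J_1$ has odd valuation. The group $U(C)$ acts on the unitary
Rapoport--Zink space $\CN=\CN_n$. There is a closed embedding $\delta$ of
$\CM=\CN_{n-1}$ into $\CN$, with graph $\Delta\subset\CM\times\CN$
(see \S\ref{s:setup}). For regular semi-simple $g\in U(C)$ put
\[
\CI_g=\Delta\cap(\id\times g)\Delta,\qquad
\langle\Delta,(\id\times g)\Delta\rangle
=\chi\big(\CO_\Delta\otimes^{\mathbb L}\CO_{(\id\times g)\Delta}\big)\log q .
\]
The AFL is the identity, for matching $\gamma$ and $g$,
\begin{equation}\label{AFL}
\frac{d}{ds}O(\gamma,s)\Big|_{s=0}
=-\omega(\gamma)\,\langle\Delta,(\id\times g)\Delta\rangle .
\end{equation}
Let $L_g$ be the $\CO_E$-lattice with basis $u,gu,\dots,g^{n-1}u$, and let
$L_g^*$ be its dual. The element $g$ is \emph{minuscule} if
$\pi L_g^*\subset L_g\subset L_g^*$. We write $\BF$ for an algebraic closure of
$k'$.

\begin{theorem}\label{main}
Let $g\in U(C)$ be regular semi-simple.

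\smallskip\noindent
(i) The scheme $(\CI_g)_\red$ is stratified by finitely many Deligne--Lusztig
varieties. Each belongs to a Coxeter element of a unitary group in an odd number
of variables over an extension of $\BF_q$ of odd degree.

\smallskip\noindent
{\rm Suppose in addition that $g$ is minuscule.}

\smallskip\noindent
(ii) The intersection $\CI_g$ is an artinian scheme, the higher Tor-terms
vanish, and $\langle\Delta,(\id\times g)\Delta\rangle=\length(\CI_g)\log q$.

\smallskip\noindent
(iii) The structure sheaf of $\CI_g$ is killed by $\pi$.

\smallskip\noindent
(iv) The identity \eqref{AFL} holds. There is an integer $c\geq0$ such that
every local ring of $\CI_g$ is isomorphic to $\BF[\epsilon]/(\epsilon^{c+1})$.
\end{theorem}

This contains \cite[Theorem 1.3]{RTZ}, where the proofs are given for $F=\BQ_p$
and where (iv) requires $n\leq2p-2$. We prove (i) in \S\ref{s:stratum}, (ii) and
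(iii) in \S\ref{s:minuscule}, and (iv) in \S\ref{s:length}.

We also reprove the following result on special cycles, on which the argument
rests. For $F=\BQ_p$ it is the combination of \cite[\S4]{VW} and
\cite[Theorem 1.4]{RTZ}. A \emph{vertex lattice} is a lattice $\Lambda\subset C$
with $\pi\Lambda\subset\Lambda^*\subset\Lambda$. The quotient
$V=\Lambda/\Lambda^*$, with the form $\pi(x,y)\bmod\pi$, is a non-degenerate
hermitian space over $k'$. Its dimension is an odd number $2d+1$, because
$\val\det J_1$ is odd.

\begin{theorem}\label{cycle}
The special cycle $\CZ(\Lambda^*)\subset\CN$ is isomorphic to the smooth
$\BF$-scheme $\IG(V)$ of totally isotropic subspaces of dimension $d$ of $V$.
The isomorphism is equivariant for the stabilizer of $\Lambda$ in $U(C)$.
\end{theorem}

Three proofs of the minuscule case precede this one. In \cite{RTZ}, both the
reducedness of $\CZ(\Lambda^*)$ and the local rings of $\CI_g$ are obtained from
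Zink's displays and windows. Li and Zhu \cite{LZ} proved the reducedness by
Grothendieck--Messing theory, and observed that it makes $\CI_g$ the fixed point
scheme of $g$ on a generalized Deligne--Lusztig variety. They found the local
rings when $p>c+1$, by comparison with a fixed point problem in projective
space. He, Li and Zhu \cite{HLZ} obtained the total length for all $F$ and all
odd $p$, without determining the local rings, from the Lefschetz trace formula
and a character formula for fine Deligne--Lusztig varieties. Both papers take
the analytic side from \cite{RTZ}. The identity \eqref{AFL} has since been
proved for arbitrary $g$, by global methods \cite{Z2,MZ,ZZ}.

The new step here is the following. Let $P$ be the characteristic polynomial of
$g$ on $L_g^*/L_g$, and let $Q\mapsto Q^*$ be the operation on monic polynomials
that replaces each root $\mu$ by $\mu^{-q}$. Then $\CI_g$ is the \emph{scheme}
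of solutions $(t,Q)$ of
\begin{equation}\label{fact}
P=(T-t)\,Q\,Q^* .
\end{equation}
Since $*$ involves the Frobenius, it is nilpotent on infinitesimal deformations.
Near a given solution, \eqref{fact} can therefore be solved for $Q$ as an
explicit product of rational functions. The only remaining condition is that
this product be a polynomial, and that condition is $\epsilon^{c+1}=0$. This
half-page calculation works for all $p$. It takes the place of the window
calculation of \cite{RTZ}, of the comparison with projective space in \cite{LZ},
and of the cohomology in \cite{HLZ}. For (i) we use an argument in the style of
Schur's lemma, where \cite{RTZ} uses results of Lusztig and of
Deligne--Lusztig.

The other ideas are borrowed. The passage to a fixed point scheme is that of
\cite{LZ}. The decomposition along Bruhat--Tits strata, the lattice count for
the orbital integral, and the use of cyclicity to list invariant subspaces over
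a field come from \cite[\S\S5, 7, 8]{RTZ}. Our proof of Theorem~\ref{cycle}
condenses the first-order argument of \cite[\S3]{LZ}. It maps the cycle to a
Grassmannian by means of the Hodge filtration, as is done in
\cite[\S4.3]{LTXZZ}. All these steps are proved below, and no result of
\cite{RTZ,LZ,HLZ} is assumed.

The paper is arranged as follows. Sections \ref{s:setup} and \ref{s:BT} collect
the foundational facts that we quote. In \S\ref{s:int} the intersection is
written as a fixed point scheme, and in \S\ref{s:stratum} we find the fixed
points in each stratum. In \S\ref{s:minuscule} we derive \eqref{fact}, count its
solutions, and evaluate the orbital integral. The local rings are computed in
\S\ref{s:length}. Section \ref{s:cycle}, which is independent of
\S\S\ref{s:int}--\ref{s:length}, proves Theorem~\ref{cycle}.

\medskip\noindent{\bf Notation.}
Let $\breve F\supset E$ be the completed maximal unramified extension of $F$,
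with ring of integers $\Ob$, residue field $\BF$ and Frobenius $\sigma$. For an
$\CO_E$-lattice $L$ put $\breve L=L\otimes_{\CO_E}\Ob$. Hermitian forms are
linear in the first variable. The sign $\subset^1$ denotes an inclusion of
colength one, or of corank one. For a unit $t$ of an $\BF$-algebra put
$\theta t=t^{-q}$. A superscript $g$ denotes the scheme-theoretic fixed locus.

\section{The set up}\label{s:setup}

Let $S$ be an $\Ob$-scheme on which $\pi$ is locally nilpotent. An $S$-point of
$\CN_n$ is a formal $\CO_F$-module $X$ over $S$ of relative height $2n$, with an
$\CO_E$-action of signature $(1,n-1)$, a compatible principal polarization, and
a framing. The framing is a quasi-isogeny $\rho$ of height zero, defined modulo
$\pi$ and respecting these structures, from $X$ to a fixed supersingular object
$\BX_n$. Let $\overline Y$ be the canonical object of signature $(0,1)$ over
$\Ob$, with special fiber $\overline\BY$. We take
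$\BX_n=\BX_{n-1}\times\overline\BY$ and $\delta(X)=X\times\overline Y$.

The hermitian space $C$ is identified with
$\Hom_{\CO_E}(\overline\BY,\BX_n)\otimes\BQ$ in such a way that $u$ is the
inclusion of the second factor. The group $U(C)$ acts on $\CN$ by changing the
framing. For a subset $\Sigma\subset C$, the special cycle $\CZ(\Sigma)$ is the
locus where $\rho^{-1}\circ x$ lifts to a homomorphism $\overline Y\to X$ for
all $x\in\Sigma$. It depends only on the $\CO_E$-span of $\Sigma$, and
$g\CZ(\Sigma)=\CZ(g\Sigma)$.

Extend the form to $C\otimes_E\breve F$, $\sigma$-linearly in the second
variable. For an $\Ob$-lattice $A$ put $A^*=\{x\mid(x,A)\subset\Ob\}$. Then
$A^{**}=\tau A$, where $\tau=\id\otimes\sigma^2$. The $\CO_E$-action grades
Dieudonn\'e modules and Lie algebras by $\BZ/2$.

We quote four standard facts. The references attached to them treat $F=\BQ_p$.
For general $F$, Dieudonn\'e theory is meant relative to $\CO_F$; see \cite{Mi}
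and \cite{Cho} for (N1)--(N3), and \cite[\S3]{ACZ} for (N4).

\smallskip\noindent{\bf(N1)}
(\cite{RZ}, \cite[\S2.1, Proposition 3.5, Lemma 5.2]{KR}.)
The formal scheme $\CN_n$ is separated, locally formally of finite type, and
formally smooth of relative dimension $n-1$ over $\Ob$. Special cycles are
closed formal subschemes, and $\delta$ identifies $\CM$ with $\CZ(u)$.

\smallskip\noindent{\bf(N2)}
(\cite[\S1]{V}, \cite[\S\S2--3]{KR}.)
Let $M=M_0\oplus M_1$ be the covariant Dieudonn\'e module of a point of
$\CN(\BF)$, with Verschiebung $\mathsf V$. The framing, together with evaluation
on a generator of the degree zero part of the Dieudonn\'e module of
$\overline\BY$, identifies $C\otimes_E\breve F$ with $M_0[1/\pi]$. Sending the
point to $A=\mathsf VM_1$ gives an equivariant bijection
\[
\CN(\BF)=\{\text{lattices }A\subset C\otimes_E\breve F\mid A\subset^1A^*\},
\]
and $M_0=A^*$. The point $A$ lies on $\CZ(x)$ if and only if $x\in A$. (The
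references use $B=M_0$ as the parameter; then $A=\tau^{-1}B^*$.)

\smallskip\noindent{\bf(N3)}
(\cite[\S2]{V}, \cite[\S4]{VW}.)
For every $A\in\CN(\BF)$, the lattice $A\cap C$ is the dual of a vertex lattice.
For every vertex lattice $\Lambda$, the scheme $\CZ(\Lambda^*)_\red$ is
projective over $\BF$.

\smallskip\noindent{\bf(N4)}
(Grothendieck--Messing theory \cite{Me}.)
Let $\CD$ be the vector bundle on $\CN$ given by the degree zero part of the
covariant Dieudonn\'e crystal of $X$. Let $\CF\subset\CD$ be its Hodge
filtration, so that $\CD/\CF=(\mathrm{Lie}\,X)_0$ is a line bundle. Let $R$ be
an artinian local $\Ob$-algebra with residue field $\BF$ whose maximal ideal has
square zero. The crystal of a formal $\CO_F$-module over $R$ has the value
$M\otimes_{\Ob}R$ on $R$, functorially, where $M$ is the Dieudonn\'e module of
the special fiber. A lift of $A\in\CN(\BF)$ to $\CN(R)$ is determined by the
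submodule $\CF_R\subset A^*\otimes_{\Ob}R$, which lifts $A/\pi A^*$.

\smallskip
In (N4) the maximal ideal of $R$ carries the trivial divided powers, which are
compatible with those of $\pi\Ob$ because $p$ is odd. The degree one part of the
Hodge filtration need not be recorded, since it is the annihilator of $\CF_R$
under the polarization.

\section{The Bruhat--Tits strata}\label{s:BT}

Let $V$ be a non-degenerate hermitian space of dimension $2d+1$ over $k'$. For
an $\BF$-algebra $R$, extend the form to $V_R=V\otimes_{k'}R$ by
$(x\otimes a,y\otimes b)=ab^q(x,y)$, and put
$\tau(x\otimes a)=x\otimes a^{q^2}$. Then
\begin{equation}\label{sym}
(x,y)^q=(\tau y,x).
\end{equation}
For a direct summand $U\subset V_R$ put $U^\perp=\{x\mid(x,U)=0\}$. The form
induces an isomorphism
\begin{equation}\label{dual}
V_R/U^\perp\simeq(U^{(q)})^\vee,
\end{equation}
where $U^{(q)}$ is the pull-back of $U$ under the $q$-Frobenius of $R$. Thus
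$U^\perp$ is a direct summand of complementary rank. By \eqref{sym},
$U^{\perp\perp}$ is the summand $\tau U$ spanned by the image of $U$ under
$\tau$.

The scheme $\IG(V)$ parametrizes the summands $U$ of rank $d$ with
$U\subset U^\perp$. It is locally defined by $d^2$ equations in a Grassmannian
of dimension $d(d+1)$. By \eqref{dual}, $U^\perp$ stays constant when $U$ is
deformed over the dual numbers. The tangent space at $U$ is therefore
$\Hom(U,U^\perp/U)$, and $\IG(V)$ is smooth of pure dimension $d$.

Call a subspace of $V_\BF$ \emph{rational} if it is $\tau$-stable, that is,
defined over $k'$. Let $\IG(V)^\circ$ be the open locus where $U$ contains no
non-zero rational subspace. Equivalently, $U^\perp$ lies in no proper rational
subspace. By \cite[Theorem 2.15]{V}, $\IG(V)^\circ$ is dense in $\IG(V)$ and is
isomorphic to the Deligne--Lusztig variety of a Coxeter element of $U(V)$.
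(Vollaard uses subspaces of dimension $d+1$ that contain their orthogonal. To
pass to these, choose an orthonormal basis of $V$ and replace $U$ by its
annihilator for the standard bilinear form.)

Now let $V=\Lambda/\Lambda^*$ for a vertex lattice $\Lambda$. By (N2), the map
\begin{equation}\label{points}
\CZ(\Lambda^*)(\BF)\longrightarrow\IG(V)(\BF),\qquad
A\longmapsto U=A/\breve\Lambda^*,
\end{equation}
is bijective, and $U^\perp=A^*/\breve\Lambda^*$. The isomorphism of
Theorem~\ref{cycle}, to be constructed in \S\ref{s:cycle}, induces
\eqref{points}. It therefore identifies $\IG(V)^\circ$ with the locus
$\CV(\Lambda)^\circ$ where $A\cap C=\Lambda^*$. By (N3), these
\emph{Bruhat--Tits strata} form a partition of $\CN_\red$.

\section{The intersection as a fixed point scheme}\label{s:int}

Let $g\in U(C)$ be regular semi-simple, and put $L=L_g$. If the characteristic
polynomial of $g$ is integral, then $gL=L$, since $\det g$ is a unit. If it is
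not integral, then neither $g$ nor a matching $\gamma$ stabilizes any lattice,
over $\CO_E$ or over $\Ob$. In that case $\CI_g$ is empty, $O(\gamma,s)$
vanishes identically, and Theorem~\ref{main} is trivial.
\emph{We assume from now on that $gL=L$.}

\begin{lemma}\label{int}
(i) There is an isomorphism $\CI_g\simeq\CZ(L)^g$.

\noindent(ii) If $\CI_g$ is an artinian scheme, then
$\CO_\Delta\otimes^{\mathbb L}\CO_{(\id\times g)\Delta}=\CO_{\CI_g}$.
\end{lemma}

\begin{proof}
An $S$-point of $\CI_g$ is a point $z\in\CM(S)$ with $g\delta(z)=\delta(z)$. By
(N1) this is an $S$-point of $\CZ(u)^g$. Such a point lies on
$g^i\CZ(u)=\CZ(g^iu)$ for all $i$, which proves (i).

The graph $\Delta$ is locally defined by a regular sequence of length $n-1$. The
local ring of $(\id\times g)\Delta\simeq\CM$ at a point of $\CI_g$ is regular of
dimension $n-1$. If $\CI_g$ is artinian, the sequence becomes a system of
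parameters in that ring, and so remains regular. Its Koszul complex gives (ii).
\end{proof}

\section{Fixed points in a stratum}\label{s:stratum}

\begin{proposition}\label{stratum}
Let $V$ be as in \S\ref{s:BT}, and let $g\in U(V)$ have a fixed point in
$\IG(V)^\circ$.

\noindent(i) The algebra $k'[g]\subset\mathrm{End}(V)$ is a field. Its degree
$e$ over $k'$ thus divides $\dim V$ and is odd.

\noindent(ii) For each of the $e$ eigenvalues $\lambda\in\BF$ of $g$ there is a
hermitian space $W_\lambda$ of dimension $(\dim V)/e$ for
$\BF_{q^{2e}}/\BF_{q^e}$, such that
\[
\IG(V)^g=\coprod\nolimits_\lambda\IG(W_\lambda),\qquad
(\IG(V)^\circ)^g=\coprod\nolimits_\lambda\IG(W_\lambda)^\circ .
\]
The part indexed by $\lambda$ is the locus where $g$ acts on $U^\perp/U$ by
$\lambda$.
\end{proposition}

\begin{proof}
(i) Let $U\in\IG(V)^\circ(\BF)$ be fixed by $g$. From $U\subset^1U^\perp$ we get
$\tau U\subset U^\perp$. An element $\phi\in k'[g]$ preserves $U$ and $U^\perp$
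and commutes with $\tau$. Put $K=U^\perp\cap\ker\phi$.

If $K\subset U$, then $\tau K\subset K$, so $K=0$. The rational subspace
$\phi(V_\BF)$ then contains $\phi(U^\perp)=U^\perp$, and $\phi$ is invertible.

If $K\not\subset U$, then $\phi(U^\perp)=\phi(U)$, so
$\tau\phi(U)\subset\phi(U)\subset U$, and $\phi(U)=0$. The rational subspace
$\ker\phi$ then contains $U^\perp$, and $\phi=0$.

(ii) By (i), $V_\BF$ is the sum of $e$ eigenspaces $V_\mu$, which $\tau$
permutes cyclically. Since $g$ is unitary, $(V_\nu,V_\mu)=0$ unless
$\nu=\theta\mu$, in which case the pairing is perfect. So the eigenvalues form a
single $\theta$-orbit. Let $R$ be an $\BF$-algebra with connected spectrum. For
a summand $H$ of $V_\mu\otimes R$, let $\kappa H$ be its orthogonal in
$V_{\theta\mu}\otimes R$. Then $\kappa^2H=\tau H$, by \eqref{sym}.

A $g$-stable summand of $V_R$ has the form $U=\bigoplus U_\mu$, and then
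$U^\perp=\bigoplus\kappa U_\mu$. Hence $U\subset^1U^\perp$ holds if and only if,
for one eigenvalue $\lambda$,
\[
U_{\theta^j\lambda}=\kappa^jU_\lambda\quad(0\leq j<e)
\qquad\text{and}\qquad U_\lambda\subset^1\kappa^eU_\lambda .
\]
Now $\kappa^eU_\lambda$ is the orthogonal of $U_\lambda$ for the form
$(x,\tau^{(e-1)/2}y)$ on $V_\lambda$. By \eqref{sym}, this form makes the space
$W_\lambda$ of $\tau^e$-fixed vectors of $V_\lambda$ a hermitian space over
$\BF_{q^{2e}}$. Thus $U\mapsto U_\lambda$ gives the first decomposition.

For the second, take $R=\BF$. The largest rational subspace of $U$ is
$\bigcap_{i\in\BZ}\tau^iU$. It is $g$-stable, and it vanishes if and only if its
$\lambda$-component does. That component is an intersection of spaces
$\kappa^{em}U_\lambda$, in which all even $m\in\BZ$ occur. The odd $m$ are
redundant, because $U_\lambda\subset\kappa^eU_\lambda$. So the component is
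$\bigcap_i\tau^{ei}U_\lambda$, the largest subspace of $U_\lambda$ defined over
$\BF_{q^{2e}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
Let $A$ be a point of $\CZ(L)^g$, and write $A\cap C=\Lambda^*$. Then
$g\Lambda=\Lambda$ and $L\subset\Lambda^*\subset\Lambda\subset L^*$. Only
finitely many vertex lattices satisfy these conditions, and $(\CI_g)_\red$ is
the disjoint union of the corresponding locally closed subschemes
$(\CV(\Lambda)^\circ)^g$. By Proposition~\ref{stratum}, each of these is empty
or a disjoint sum of Coxeter varieties $\IG(W_\lambda)^\circ$.

The variety indexed by $(\Lambda,\lambda)$ consists of the fixed points $A$ such
that $A\cap C=\Lambda^*$ and $g$ acts on $A^*/A$ by $\lambda$. Its closure
$\IG(W_\lambda)$ is described in the same way, with $A\cap C\supset\Lambda^*$.
The closure is therefore a union of strata.
\end{proof}

\section{The minuscule case}\label{s:minuscule}

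In this section and the next, $g$ is minuscule. Then $L^*$ is a vertex lattice.
Put $V=L^*/L$, of dimension $2d+1$, and let $P\in k'[T]$ be the characteristic
polynomial of $g$ on $V$. By Lemma~\ref{int} and Theorem~\ref{cycle},
\[
\CI_g\simeq\IG(V)^g .
\]
This proves Theorem~\ref{main}\,(iii).

Let $T$ act through $g$. The $k'[T]$-module $L/\pi L$ is generated by $u$, and
multiplication by $\pi$ embeds $V$ into it. Over a principal ideal domain,
submodules of cyclic modules are cyclic. Hence $V\simeq k'[T]/(P)$.

Let $R$ be a $k'$-algebra. For $D=\sum_{i=0}^rb_iT^i\in R[T]$ with $b_r=1$ and
$b_0\in R^\times$, put
\[
D^*=b_0^{-q}\sum\nolimits_{i=0}^rb_i^q\,T^{r-i}.
\]
This operation is multiplicative, and $(T-t)^*=T-\theta t$. If $D$ is the
characteristic polynomial of an invertible matrix $(m_{ij})$, then $D^*$ is that
of $(m_{ij}^q)^{-1}$.

\begin{proposition}\label{scheme}
We have $P=P^*$. For every $\BF$-algebra $R$, there is a functorial bijection
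between $\CI_g(R)$ and the set of pairs $(t,Q)$ satisfying \eqref{fact}, where
$t\in R$ and where $Q\in R[T]$ is monic of degree $d$ with $Q(0)\in R^\times$.
\end{proposition}

\begin{proof}
Let $R$ be any $k'$-algebra, and let $U$ be a $g$-stable summand of
$V_R=R[T]/(P)$ of constant rank. Write $\chi_U$ and $D$ for the characteristic
polynomials of $g$ on $U$ and on $V_R/U$, so that $P=\chi_UD$. By
Cayley--Hamilton, $V_R/U$ is a quotient of $R[T]/(D)$. The two modules are
projective of the same rank, so $U=(D)/(P)$. Conversely, $(D)/(P)$ is a
$g$-stable summand for every monic divisor $D$ of $P$. We obtain a bijection
\begin{equation}\label{divisors}
\{g\text{-stable summands of }V_R\}\longrightarrow
\{\text{monic divisors of }P\text{ in }R[T]\},\quad U\longmapsto\chi_U,
\end{equation}
under which $U\subset U'$ if and only if $\chi_U$ divides $\chi_{U'}$.

Since $g$ is unitary, \eqref{dual} is $g$-equivariant, and so
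$P=\chi_{U^\perp}\chi_U^*$. Taking $U=V_R$ gives $P=P^*$. If $U$ has rank $d$
and $Q=\chi_U$, then $U\subset U^\perp$ means that $Q$ divides $P/Q^*$. The
quotient is then monic of degree one.
\end{proof}

Since $P=P^*$, the map $\theta$ permutes the roots of $P$ in $\BF$ and preserves
their multiplicities. For an orbit $\fo$, let $e_\fo$ be its cardinality and
$a_\fo$ the multiplicity of its elements. Call $\fo$ \emph{odd} if $a_\fo e_\fo$
is odd. At least one orbit is odd, because $\deg P$ is odd. Put
$Z_\fo(z)=\sum_{j=0}^{a_\fo}z^{je_\fo}$. Then
\begin{equation}\label{values}
Z_\fo(-1)=
\begin{cases}
a_\fo+1&\text{if $e_\fo$ is even,}\\
1&\text{if $e_\fo$ is odd and $a_\fo$ is even,}\\
0&\text{if $\fo$ is odd.}
\end{cases}
\end{equation}

\begin{proposition}\label{count}
(i) Let $(\lambda,Q)\in\CI_g(\BF)$. Then $\lambda$ lies in an odd orbit $\fo$.
Write $a_\fo=2c+1$. Every element of $\fo$ has multiplicity at least $c$ in $Q$,
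and $\lambda$ has multiplicity exactly $c$.

\noindent(ii) For a given $\lambda$ in an odd orbit $\fo$, the number of points
$(\lambda,Q)$ is $\prod_{\fo'\neq\fo}Z_{\fo'}(-1)$.
\end{proposition}

\begin{proof}
Let $b(\mu)\geq0$ be the multiplicity of $\mu$ in $Q$. Equation \eqref{fact}
splits into independent systems, one for each orbit $\fo$:
\[
b(\mu)+b(\theta^{-1}\mu)=a_\fo-\delta_{\mu\lambda}\qquad(\mu\in\fo).
\]
If $\lambda\notin\fo$, the system says that $b$ alternates around $\fo$ between
two values with sum $a_\fo$. These values must agree if $e_\fo$ is odd. By
\eqref{values}, there are $Z_\fo(-1)$ solutions.

If $\lambda\in\fo$, summing the equations shows that $\fo$ is odd. The equations
with $\mu\neq\lambda$ say that $b$ alternates along
$\lambda,\theta\lambda,\dots,\theta^{e_\fo-1}\lambda$, so that
$b(\theta^{-1}\lambda)=b(\lambda)$. The equation at $\lambda$ then gives
$b(\lambda)=c$. The unique solution is $c,c+1,c,\dots,c+1,c$.
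\end{proof}

In particular, the closed subscheme $\CI_g$ of $\IG(V)$ has finitely many
points. It is therefore artinian, and Lemma~\ref{int} gives
Theorem~\ref{main}\,(ii).

The polynomials $Z_\fo$ also compute the analytic side.

\begin{proposition}\label{orbital}
If $\gamma\in S_n(F)$ matches $g$, then
\[
O(\gamma,s)=\omega(\gamma)\,q^{-\ell(\gamma)s}\prod\nolimits_\fo Z_\fo(-q^s).
\]
\end{proposition}

\begin{proof}
After changing the basis of $u^\perp\subset C$, we may assume that $g=\gamma$.
The last coordinate of $x\in C=E^n$ is $(x,u)$. Conjugation of coordinates fixes
$u$ and satisfies $\overline{gx}=g^{-1}\bar x$. Hence it preserves the lattices
\[
L=\CO_E[g,g^{-1}]u,\qquad
L^*=\{x\mid(g^ix,u)\in\CO_E\text{ for all }i\in\BZ\}.
\]

A lattice $N$ with $u\in N$ and $(N,u)\subset\CO_E$ splits as
$(N\cap E^{n-1})\oplus\CO_Eu$. By unramified Galois descent,
$h\mapsto N=h\CO_E^n$ identifies $GL_{n-1}(F)/GL_{n-1}(\CO_F)$ with the set of
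such lattices that satisfy $\bar N=N$. The integrand is non-zero at $h$ exactly
when $gN=N$. For $g$-stable $N$, the two conditions involving $u$ amount to
$L\subset N\subset L^*$. Finally, $\val\det h=\ell(\gamma)-\length(N/L)$.
Putting $U=N/L$, we find
\[
O(\gamma,s)=\omega(\gamma)\,q^{-\ell(\gamma)s}
\sum_{U\subset V,\ gU=U=\bar U}(-q^s)^{\dim U}.
\]
The relation $\overline{gx}=g^{-1}\bar x$ gives $\chi_{\bar U}=\chi_U^*$. By
\eqref{divisors}, the sum therefore runs over the monic divisors $D=D^*$ of $P$
in $k'[T]$, with $\dim U=\deg D$. These divisors are the polynomials
$\prod_\fo\prod_{\mu\in\fo}(T-\mu)^{j_\fo}$ with $0\leq j_\fo\leq a_\fo$.
\end{proof}

\section{Calculation of the local rings}\label{s:length}

\begin{proposition}\label{local}
Let $(\lambda,Q_0)\in\CI_g(\BF)$, and let $2c+1$ be the multiplicity of
$\lambda$ in $P$. The local ring of $\CI_g$ at this point is
$\BF[\epsilon]/(\epsilon^{c+1})$, where $\epsilon=t-\lambda$.
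\end{proposition}

\begin{proof}
Let $(R,\fm)$ be an artinian local $\BF$-algebra with residue field $\BF$. Let
$\epsilon\in\fm$ and $t=\lambda+\epsilon$. We must show that at most one lift
$Q$ of $Q_0$ satisfies \eqref{fact}, and that such a lift exists if and only if
$\epsilon^{c+1}=0$.

\smallskip\noindent\emph{Step 1: the solution in rational functions.}
Put $R(T)=R\otimes_\BF\BF(T)$. Let $\Gamma\subset R(T)^\times$ be the group of
fractions $D_1/D_2$, where $D_1,D_2\in R[T]$ are monic, have invertible constant
terms, and are congruent modulo $\fm$. The operation $*$ extends to an
endomorphism of $\Gamma$. This endomorphism is nilpotent, because
$D_1\equiv D_2\bmod\fm^i$ implies $D_1^*\equiv D_2^*\bmod\fm^{qi}$. Hence
$f\mapsto ff^*$ is an automorphism of $\Gamma$, with inverse
$h\mapsto h\,(h^*)^{-1}h^{**}\cdots$.

Write $Q=Q_0f$. Then \eqref{fact} becomes $ff^*=(T-\lambda)/(T-t)$, and its
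unique solution in $\Gamma$ is the finite product
\begin{equation}\label{product}
f=\frac{(1-x_1)(1-x_3)\cdots}{(1-x_0)(1-x_2)\cdots},\qquad
x_j=\frac{\theta^jt-\theta^j\lambda}{T-\theta^j\lambda}.
\end{equation}
It remains to decide when $Q_0f$ lies in $R[T]$. If it does, it is automatically
a monic lift of $Q_0$.

\smallskip\noindent\emph{Step 2: the poles.}
We have $x_0=\epsilon/(T-\lambda)$. For $j\geq1$, the numerator of $x_j$ is
divisible by $\epsilon^{q^j}$, hence by $\epsilon^2$. Expand \eqref{product} in
monomials in the nilpotent elements $x_j$. By Proposition~\ref{count}\,(i), the
denominator of a monomial of degree at most $c$ divides $Q_0$. The monomial
$x_0^{c+1}$ has coefficient one. Every other monomial of degree greater than $c$
is divisible by $\epsilon^{c+2}$. Thus, for some $r\in R(T)$,
\[
Q_0f\equiv\epsilon^{c+1}\Big(\frac{Q_0}{(T-\lambda)^{c+1}}+\epsilon r\Big)
\pmod{R[T]}.
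\]
The $R$-module $R(T)/R[T]=R\otimes_\BF(\BF(T)/\BF[T])$ is free. The class of the
term in parentheses is non-zero modulo $\fm$, because $\lambda$ has multiplicity
exactly $c$ in $Q_0$. One of its coordinates is therefore a unit. Hence
$Q_0f\in R[T]$ if and only if $\epsilon^{c+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(iv)]
By Proposition~\ref{count} and \eqref{values}, $\CI_g$ is empty unless exactly
one orbit is odd. So the integer $c$ of Proposition~\ref{local} is the same at
all points. In every case, Propositions \ref{count} and \ref{local} give
\[
\length(\CI_g)=\sum_{\fo\text{ odd}}e_\fo\,\frac{a_\fo+1}2
\prod_{\fo'\neq\fo}Z_{\fo'}(-1).
\]
For an odd orbit $\fo$ we have $Z_\fo(-1)=0$ and
\[
\frac d{ds}Z_\fo(-q^s)\Big|_{s=0}
=e_\fo\log q\sum_{j=0}^{a_\fo}(-1)^jj
=-e_\fo\,\frac{a_\fo+1}2\,\log q .
\]
Differentiate the product in Proposition~\ref{orbital} at $s=0$. Since an odd
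orbit exists, a term of the Leibniz rule vanishes unless the differentiated
factor belongs to an odd orbit. The derivative is therefore
$-\omega(\gamma)\length(\CI_g)\log q$. By part (ii), this is \eqref{AFL}.
\end{proof}

\section{Proof of Theorem \ref{cycle}}\label{s:cycle}

Put $\CZ=\CZ(\Lambda^*)$. Over $\CZ$ there is a tautological homomorphism
$\overline Y\otimes_{\CO_E}\Lambda^*\to X$. Through the principal polarizations,
its dual is a homomorphism $X\to\overline Y\otimes_{\CO_E}\Lambda$, and the
composite of the two is induced by $\Lambda^*\subset\Lambda$. The degree zero
parts of the crystals give maps of vector bundles
\begin{equation}\label{bundles}
\Lambda^*\otimes_{\CO_E}\CO_\CZ\longrightarrow\CD|_\CZ\longrightarrow
\Lambda\otimes_{\CO_E}\CO_\CZ .
\end{equation}
The first map lands in $\CF$, because $(\mathrm{Lie}\,\overline Y)_0=0$.

\smallskip\noindent\emph{Step 1: first-order deformations.}
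Let $A\in\CZ(\BF)$ and $U=A/\breve\Lambda^*$. Consider a lift of $A$ to
$\CZ(R)$, with $R$ as in (N4). Over $R$, the maps \eqref{bundles} are obtained
from the inclusions $\breve\Lambda^*\subset A^*\subset\breve\Lambda$ by
tensoring with $R$. Since $A^*/\breve\Lambda^*=U^\perp$, the Hodge filtration
$\CF_R$ is the inverse image of a submodule
\[
H\subset U^\perp\otimes_{\Ob}R\qquad\text{with}\qquad
(U^\perp\otimes_{\Ob}R)/H\simeq R .
\]
As $\pi$ kills $U^\perp$, it follows that $\pi R=0$. By (N4), $H$ determines the
lift.

Let $(\CO,\fm)$ be the completed local ring of $\CZ$ at $A$. Taking
$R=\CO/\fm^2$ gives $\pi\in\fm^2$. So $(\fm/\fm^2)^\vee$ is the space of lifts
of $A$ to the dual numbers over $\BF$. Sending a lift to $H$ embeds this space
in $\Hom(U,U^\perp/U)$, and the embedding is linear by functoriality in $R$.
Hence $\dim\fm/\fm^2\leq d$.

\smallskip\noindent\emph{Step 2: the reduced subscheme.}
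On $\CZ_\red$, the second map of \eqref{bundles} induces a map
$\CF\to V\otimes_{k'}\CO_{\CZ_\red}$. On the fiber at $A$ its image is $U$. It
thus has constant rank $d$ on a reduced scheme, so its image is a subbundle.
This defines a morphism $\varphi:\CZ_\red\to\IG(V)$, which induces the bijection
\eqref{points} and is therefore equivariant.

The morphism $\varphi$ sends a tangent vector to the corresponding $H$, so it is
injective on tangent spaces. It is proper by (N3). It is therefore a bijective
closed immersion. Since $\IG(V)$ is reduced, $\varphi$ is an isomorphism.

\smallskip\noindent\emph{Step 3: reducedness.}
By Step 2, the completed local ring of $\CZ_\red$ at $A$ is a quotient of $\CO$
of dimension $d$. By Step 1, $\CO$ has embedding dimension at most $d$. So $\CO$
is regular of dimension $d$. In particular it is a domain, and it equals that
quotient. As this holds for all $A$, we have $\CZ=\CZ_\red\simeq\IG(V)$. \qed

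\begin{thebibliography}{LTXZZ}

\bibitem[ACZ]{ACZ} T. Ahsendorf, C. Cheng, Th. Zink,
\emph{$\mathcal O$-displays and $\pi$-divisible formal $\mathcal O$-modules},
J. Algebra \textbf{457} (2016), 129--193.

\bibitem[Cho]{Cho} S. Cho,
\emph{The basic locus of the unitary Shimura variety with parahoric level
structure, and special cycles}, arXiv:1807.09997.

\bibitem[HLZ]{HLZ} X. He, C. Li, Y. Zhu,
\emph{Fine Deligne--Lusztig varieties and arithmetic fundamental lemmas},
Forum Math. Sigma \textbf{7} (2019), e47; arXiv:1901.02870.

\bibitem[KR]{KR} S. Kudla, M. Rapoport,
\emph{Special cycles on unitary Shimura varieties I. Unramified local theory},
Invent. Math. \textbf{184} (2011), 629--682.

\bibitem[LZ]{LZ} C. Li, Y. Zhu,
\emph{Remarks on the arithmetic fundamental lemma},
Algebra Number Theory \textbf{11} (2017), 2425--2445; arXiv:1705.05167.

\bibitem[LTXZZ]{LTXZZ} Y. Liu, Y. Tian, L. Xiao, W. Zhang, X. Zhu,
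\emph{On the Beilinson--Bloch--Kato conjecture for Rankin--Selberg motives},
Invent. Math. \textbf{228} (2022), 107--375.

\bibitem[Me]{Me} W. Messing,
\emph{The crystals associated to Barsotti--Tate groups: with applications to
abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

\bibitem[Mi]{Mi} A. Mihatsch,
\emph{Relative unitary RZ-spaces and the arithmetic fundamental lemma},
J. Inst. Math. Jussieu \textbf{21} (2022), 241--301.

\bibitem[MZ]{MZ} A. Mihatsch, W. Zhang,
\emph{On the Arithmetic Fundamental Lemma conjecture over a general $p$-adic
field}, arXiv:2104.02779.

\bibitem[RTZ]{RTZ} M. Rapoport, U. Terstiege, W. Zhang,
\emph{On the Arithmetic Fundamental Lemma in the minuscule case},
Compos. Math. \textbf{149} (2013), 1631--1666; arXiv:1203.5827.

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink,
\emph{Period spaces for $p$-divisible groups},
Ann. of Math. Studies \textbf{141}, Princeton University Press, 1996.

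\bibitem[V]{V} I. Vollaard,
\emph{The supersingular locus of the Shimura variety for $GU(1,s)$},
Canad. J. Math. \textbf{62} (2010), 668--720.

\bibitem[VW]{VW} I. Vollaard, T. Wedhorn,
\emph{The supersingular locus of the Shimura variety of $GU(1,n-1)$ II},
Invent. Math. \textbf{184} (2011), 591--627.

\bibitem[Z1]{Z1} W. Zhang,
\emph{On arithmetic fundamental lemmas},
Invent. Math. \textbf{188} (2012), 197--252.

\bibitem[Z2]{Z2} W. Zhang,
\emph{Weil representation and arithmetic fundamental lemma},
Ann. of Math. \textbf{193} (2021), 863--978.

\bibitem[ZZ]{ZZ} Z. Zhang,
\emph{Maximal parahoric arithmetic transfers, resolutions and modularity},
Duke Math. J. \textbf{174} (2025).

\end{thebibliography}

\end{document}
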